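\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\msf}{\mathsf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defeq}{\triangleq}

\begin{document}

\title{A Short Converse for Coded Caching\\ with Nonuniform Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server broadcasts to users who have caches and who request files
independently from a known popularity distribution. Niesen and Maddah-Ali
showed that coded caching, run separately on $L$ groups of similarly popular
files, is approximately optimal in expected rate. Their lower bound passes
through several auxiliary caching systems and loses a factor $864L$. We give
a direct one-page proof that loses only a factor $6$. It uses a random sample
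of the users, the chain rule for mutual information, and linearity of
expectation. The same argument determines the optimal expected rate to within
a factor $6$ for every popularity distribution and every cache size.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Coded caching~\cite{mn14,mn15} uses content stored at the users to make one
transmission useful to several of them. In the basic network, a server with
$N$ files broadcasts to $K$ users, each able to store $M$ files' worth of
data. The caches are filled in a \emph{placement phase}, before the requests
are known. The requests are then served in a \emph{delivery phase}.

Niesen and Maddah-Ali~\cite{nm17} studied this network when files differ in
popularity. They divide the library into $L$ groups, with popularities in each
group within a factor two of one another, and serve the groups separately.
Their main result~\cite[Theorem~2]{nm17} is a lower bound on the expected rate
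of an arbitrary scheme, which shows that this strategy is approximately
optimal. The proof reduces the problem to one group, then to uniform
popularities, and then to distinct requests. It ends with a symmetrized
cut-set bound and the peak-rate analysis of~\cite{mn15}. Later work has
sharpened these reductions~\cite{zlw,ji17,dd19} and has improved the treatment
of the uniform case~\cite{wlg16,wbw18,yma19}.

In this paper, we show that no reduction is needed. The following example
indicates what a direct argument has to overcome.

\begin{example}
\label{eg:cut}
Let $M=1$, $N\geq 2$, and $K=N^3$. File $1$ has popularity $1-N^{-2}$, and the
other files, which we call rare, share the remaining probability equally.

The usual cut-set argument fixes $s$ users and lets them pool their caches.
If $s\geq N$, they can store the whole library. If $s<N$, they can store
file $1$ and need on average at most $sN^{-2}$ further files. No such cut
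proves a lower bound above $1/N$. Yet the optimal expected rate is at least
$(N-1)/6$, by Theorem~\ref{thm:gap} below. The load comes from the few users
who happen to request rare files, so the cut should depend on the requests.
\end{example}

We therefore choose the cut at random. Each user is marked with a probability
that depends on its request, and the marked users are revealed one at a time.
The information that the next user needs from the server is at least a
\emph{linear} function of the number of users marked so far. Hence only the
mean of that number enters the proof. There is no cut size to optimize and no
tail probability to estimate, and repeated requests need no special treatment.
All groups are handled at once, which removes the factor $L$.

Three ingredients come from earlier work. Marking users by a biased coin is
the genie of~\cite[Claim~2]{nm17}, with a different bias. A popularity
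threshold of order $1/(KM)$ was identified by Zhang, Lin, and Wang~\cite{zlw}.
Revealing users one at a time is the method of Wang, Saeedi Bidokhti, and
Wigger~\cite[Lemma~1]{wbw18} and of Yu, Maddah-Ali, and
Avestimehr~\cite{yma19}. Our contribution is to combine them through the
linear estimate. No result from these papers is assumed.

Section~\ref{sec:problem} fixes the model, and Section~\ref{sec:background}
recalls the coded caching scheme. The results are stated in
Section~\ref{sec:results} and compared with earlier proofs in
Section~\ref{sec:conclusion}. The appendices contain the proofs, with the
entire converse in Appendix~\ref{sec:lower}.

\section{Problem Setting}
\label{sec:problem}

We use the model of~\cite{nm17}. The files $W_n$, indexed by
$n\in\mc{N}\defeq\{1,\dots,N\}$, are independent uniform strings of $F$ bits.
The cache content $Z_k$ of user $k\in\mc{K}\defeq\{1,\dots,K\}$ is an
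arbitrary function of the files with at most $MF$ bits, where $M\geq 0$ is
real. For a request vector $\underline{d}=(d_1,\dots,d_K)\in\mc{N}^K$, the
server broadcasts a function $X_{\underline{d}}$ of the files with
$R_{\underline{d}}F$ bits. For each $\underline{d}$ and $k$, the file
$W_{d_k}$ must be a function of $(X_{\underline{d}},Z_k)$.

The requests $\msf{d}_1,\dots,\msf{d}_K$ are independent of each other and of
the files, and each equals $n$ with probability $p_n>0$. The \emph{expected
rate} of a scheme is $\E(R_{\underline{\msf{d}}})$. We write
$R^\star=R^\star(M,\mc{N},K,\{p_n\})$ for the infimum of the expected rates
that can be attained for all sufficiently large $F$. Throughout,
$a^+\defeq\max\{a,0\}$.

\section{Background on Coded Caching}
\label{sec:background}

The results of~\cite{nm17} are expressed through the function
\begin{equation}
\label{eq:r}
r(M,N,K)\defeq\min\biggl\{\sum_{j=1}^K(1-M/N)^j,\; N-M\biggr\}
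\qquad\text{for $0\leq M\leq N$},
\end{equation}
with $r(M,N,K)\defeq 0$ for $M>N$. Summing the geometric series gives the form
printed in~\cite{nm17}. The sum in~\eqref{eq:r} is at most $K$ times its first
term, and for $M>0$ it is at most the infinite series $(N-M)/M$. Since
$\max\{M,1\}\geq(2M+1)/3$, it follows that
\begin{equation}
\label{eq:rbound}
r(M,N,K)\leq (N-M)^+\min\Bigl\{\frac{K}{N},\;\frac{3}{2M+1}\Bigr\}.
\end{equation}
The converse uses nothing about $r$ beyond~\eqref{eq:rbound}.

For the upper bounds, we recall the scheme of Maddah-Ali and
Niesen~\cite{mn15}, in deterministic form. Let $\mu\defeq\min\{M/N,1\}$. Cut
each file into pieces indexed by the sets $\mc{S}\subseteq\mc{K}$, of relative
sizes $\mu^{|\mc{S}|}(1-\mu)^{K-|\mc{S}|}$, and store piece $\mc{S}$ at the
users in $\mc{S}$. Each user then holds a fraction $\mu$ of each
file.\footnote{Round the sizes down to whole bits and put the remainder in the
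piece $\mc{S}=\emptyset$. This respects the memory constraint and changes the
rates by $O(1/F)$.} Suppose that an arbitrary set of $t$ users is active. The
server has two ways to serve them.

First, for every nonempty set $\mc{S}$ of active users, it can send the XOR
over $k\in\mc{S}$ of the part of $W_{d_k}$ held, among the active users,
exactly by $\mc{S}\setminus\{k\}$. Each user in $\mc{S}$ knows all terms but
its own, so every active user obtains all its missing parts. This XOR has
relative size $\mu^{|\mc{S}|-1}(1-\mu)^{t-|\mc{S}|+1}$. By the binomial
theorem, the sets whose first member is the $j$th active user contribute
$(1-\mu)^j$ in total.

Second, it can send $m+K$ parity bits of every file, where
$m=(1-\mu)F+O(1)$ is the number of bits of that file missing at each user.
Random parities fail to determine a given user's missing bits with probability
less than $2^{-K}$, so some choice works for all users.

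The better of the two options has rate $r(M,N,t)$ as $F\to\infty$.

\section{Theoretical Results}
\label{sec:results}

Partition $\mc{N}$ into groups $\mc{N}_1,\dots,\mc{N}_L$ of sizes
$N_1,\dots,N_L$, and let $\msf{K}_\ell$ be the random number of users whose
request lies in $\mc{N}_\ell$. Grouped coded caching gives memory $M_\ell$ to
group $\ell$ and runs the scheme above on each group. We first restate its
rate, which is~\cite[Theorem~1]{nm17}.

\begin{theorem}
\label{thm:upper}
For every partition and all $M_1,\dots,M_L\geq 0$ with sum $M$,
\begin{equation*}
R^\star\leq\sum_{\ell=1}^L\E\bigl(r(M_\ell,N_\ell,\msf{K}_\ell)\bigr).
\end{equation*}
\end{theorem}

The difficult direction, and the subject of this paper, is the converse.

\begin{theorem}
\label{thm:lower}
Let $N$, $K$, $M$, and $\{p_n\}$ be arbitrary. If $p_{n'}\leq 2p_n$ whenever
$n$ and $n'$ belong to the same group, then
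\begin{equation*}
R^\star\geq\frac{1}{6}\sum_{\ell=1}^L\E\bigl(r(M,N_\ell,\msf{K}_\ell)\bigr).
\end{equation*}
\end{theorem}

This implies~\cite[Theorem~2]{nm17}, which has $1/(cL)$ with $c=864$ in place
of $1/6$. The sum on the right is the rate of grouped coded caching with total
memory $LM$. Thus, with $L$ times the memory of an optimal scheme, grouped
coded caching needs at most six times its rate. In the terminology
of~\cite{nm17}, the $(cL,L)$-bicriteria guarantee becomes a $(6,L)$-bicriteria
guarantee.

The proof compares both sides of Theorem~\ref{thm:lower} with one quantity.
Cap the popularities by setting
\begin{equation}
\label{eq:u}
u_n\defeq\min\{p_n,\delta\},\qquad \delta\defeq\frac{1}{K(2M+1)},
\end{equation}
and define
\begin{equation}
\label{eq:T}
T\defeq\min\biggl\{\sum_{n=1}^N u_n(1-x_n):\;
x\in[0,1]^N,\;\sum_{n=1}^N x_n\leq M\biggr\}.
\end{equation}
If $x_n$ is read as the stored fraction of file $n$, then $T$ is the smallest
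miss rate of a single uncoded cache under the capped popularities. The minimum
is attained by filling the cache in order of decreasing popularity, the
highest-popularity first (HPF) rule. As a by-product of the proof, $T$
determines the optimal rate up to a constant.

\begin{theorem}
\label{thm:gap}
For all $N$, $K$, $M$, and $\{p_n\}$,
\begin{equation*}
\tfrac{1}{2}KT\leq R^\star\leq 3KT.
\end{equation*}
\end{theorem}

\begin{example}[\emph{Integer Cache Size}]
If $p_1\geq\dots\geq p_N$ and $M$ is an integer, then
\begin{equation*}
KT=\sum_{n>M}\min\Bigl\{Kp_n,\;\frac{1}{2M+1}\Bigr\}.
\end{equation*}
Up to a constant factor, the $M$ most popular files are therefore free, and
each other file costs its expected number of requests, capped at $1/(2M+1)$.
In Example~\ref{eg:cut}, every term equals $1/3$, so $R^\star\geq(N-1)/6$.
\end{example}

Theorems~\ref{thm:upper}, \ref{thm:lower}, and~\ref{thm:gap} are proved in
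Appendices~\ref{sec:upper}, \ref{sec:lower}, and~\ref{sec:gap}.

\section{Conclusions and Related Results}
\label{sec:conclusion}

We have derived the converse of~\cite{nm17}, without its factor $L$, by
averaging one chain-rule inequality over a random sample of the users. We
close by comparing this with the two closest lines of earlier work.

The first refines the reductions of~\cite{nm17}. Ji, Tulino, Llorca, and
Caire~\cite{ji17} prove order optimality for Zipf popularities. Zhang, Lin,
and Wang~\cite{zlw} treat arbitrary popularities. They achieve rate at most
$87R^\star+2$ for $M\geq 2$, and a purely multiplicative gap in their journal
version. The existence of a constant gap, as in Theorem~\ref{thm:gap}, is thus
due to them, as is the type of scheme used in Appendix~\ref{sec:gap}. Their
converse, tightened in~\cite{dd19}, constructs genie-aided auxiliary systems
and merges unpopular files into virtual popular ones. Here the weights $u_n$
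account for popular and unpopular files together, in the original system.

The second line works directly with entropies. Wang, Lim, and
Gastpar~\cite{wlg16} evaluate the cut around a fixed set of users for
arbitrary popularities and deduce a gap of $4.7$ in the uniform case. By
Example~\ref{eg:cut}, that bound alone can be arbitrarily loose for nonuniform
popularities. For uniform popularities, \cite{wbw18} and~\cite{yma19} reach
gaps of $2.507$ and $2.00884$. All three constants are better than ours in
that case, and each comes from a comparison of piecewise-linear bounds at
their corner points. Any of these results can replace the uniform-case step
of~\cite{nm17}. The resulting proof still needs that comparison, the reduction
to one group, and the reduction to uniform popularities, and it still loses
the factor $L$. Appendix~\ref{sec:lower} needs none of these steps.

\appendices

\section{Proof of Theorem~\ref{thm:upper}}
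\label{sec:upper}

As in~\cite{nm17}, apply the placement of Section~\ref{sec:background} to each
group $\mc{N}_\ell$ with memory $M_\ell$. For delivery in that group, the
active users are the $\msf{K}_\ell$ users who request one of its files. They
are served at rate $r(M_\ell,N_\ell,\msf{K}_\ell)$. Now sum over $\ell$ and
take expectations. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

Let $u_n$, $\delta$, and $T$ be as in~\eqref{eq:u} and~\eqref{eq:T}. The
theorem is immediate from the following two claims.

\begin{claim}
\label{cl:sample}
Every caching scheme has expected rate at least $KT/2$.
\end{claim}

\begin{claim}
\label{cl:compare}
Under the hypothesis of Theorem~\ref{thm:lower},
$\sum_{\ell=1}^L\E\bigl(r(M,N_\ell,\msf{K}_\ell)\bigr)\leq 3KT$.
\end{claim}

\subsection{Proof of Claim~\ref{cl:sample} (Sampling Argument)}

Independently for each $k$, mark user $k$ with probability $u_n/p_n$ if it
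requests file $n$. A user thus requests file $n$ and is marked with
probability $u_n$, and it is marked with total probability
$U\defeq\sum_n u_n$. Note that $U>0$ and $0\leq T\leq U$. Let $\msf{J}_k$ be
the number of marked users among $1,\dots,k-1$, so that
$\E(\msf{J}_k)=(k-1)U$.

Fix the requests and the marks, and let $X$ be the broadcast message. All
entropies are taken over the files only and are measured in units of $F$ bits.
Let $Y_k$ consist of the caches and the requested files of the marked users
among $1,\dots,k-1$, and set
\begin{equation*}
\msf{x}_{k,n}\defeq I(W_n;Y_k,Z_k)\in[0,1].
\end{equation*}
If user $k$ is unmarked, then $Y_{k+1}=Y_k$. If it is marked and requests file
$n$, then $Y_{k+1}=(Y_k,Z_k,W_n)$. Since $W_n$ is a function of $(X,Z_k)$, the
chain rule then gives
\begin{equation}
\label{eq:step}
H(X|Y_k)-H(X|Y_{k+1})
\geq I(X;W_n|Y_k,Z_k)
= H(W_n|Y_k,Z_k)
= 1-\msf{x}_{k,n}.
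\end{equation}
Summing over $k$, we obtain
\begin{equation*}
R_{\underline{\msf{d}}}\geq H(X)\geq
\sum_{k\text{ marked}}(1-\msf{x}_{k,\msf{d}_k}).
\end{equation*}
The numbers $\msf{x}_{k,n}$ are determined by the requests and marks of users
$1,\dots,k-1$, so they are independent of the request and mark of user $k$.
Averaging over requests and marks therefore yields
\begin{equation}
\label{eq:avg}
\E(R_{\underline{\msf{d}}})\geq\sum_{k=1}^K\E(\msf{A}_k),
\qquad\text{where}\quad
\msf{A}_k\defeq\sum_{n=1}^N u_n(1-\msf{x}_{k,n})\geq 0.
\end{equation}

We next show the linear estimate
\begin{equation}
\label{eq:linear}
\msf{A}_k\geq T\Bigl(1-\frac{\msf{J}_k}{KU}\Bigr).
\end{equation}
Because the files are independent,
\begin{equation}
\label{eq:budget}
\sum_{n=1}^N\msf{x}_{k,n}
\leq\sum_{n=1}^N I(W_n;Y_k,Z_k|W_1,\dots,W_{n-1})
\leq H(Y_k,Z_k)
\leq M+(M+1)\msf{J}_k.
\end{equation}
If $\msf{J}_k=0$, then $(\msf{x}_{k,n})_n$ is feasible in~\eqref{eq:T}, so
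$\msf{A}_k\geq T$. If $\msf{J}_k\geq 1$, then the right-hand side
of~\eqref{eq:budget} is at most $(2M+1)\msf{J}_k$. As $u_n\leq\delta$, this
gives $\msf{A}_k\geq U-\msf{J}_k/K$, and hence
$\msf{A}_k\geq(T/U)\msf{A}_k\geq(T/U)(U-\msf{J}_k/K)$.
So~\eqref{eq:linear} holds in both cases.

Substituting~\eqref{eq:linear} into~\eqref{eq:avg} and using
$\E(\msf{J}_k)=(k-1)U$, we conclude that
\begin{equation*}
\E(R_{\underline{\msf{d}}})
\geq T\sum_{k=1}^K\Bigl(1-\frac{k-1}{K}\Bigr)
=\frac{K+1}{2}\,T,
\end{equation*}
which proves the claim. \hfill\IEEEQED

\begin{remark}
The bound on $R^\star$ persists if a vanishing error probability $\varepsilon$
is allowed. By Fano's inequality, each of the at most $K$ uses
of~\eqref{eq:step} then loses at most $\varepsilon+1/F$. Randomized schemes
are covered by conditioning all entropies on the random seed.
\end{remark}

\subsection{Proof of Claim~\ref{cl:compare}}

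For each $n\in\mc{N}_\ell$, the hypothesis gives
$\E(\msf{K}_\ell)\leq 2KN_\ell p_n$, so that
\begin{equation*}
\E\bigl(\min\{\msf{K}_\ell/N_\ell,\,3K\delta\}\bigr)
\leq\min\{2Kp_n,\,3K\delta\}\leq 3Ku_n.
\end{equation*}
Let $x$ attain the minimum in~\eqref{eq:T}. The constraints on $x$ imply
$(N_\ell-M)^+\leq\sum_{n\in\mc{N}_\ell}(1-x_n)$. Since
$3K\delta=3/(2M+1)$, inequality~\eqref{eq:rbound} now gives
\begin{equation*}
\E\bigl(r(M,N_\ell,\msf{K}_\ell)\bigr)
\leq 3K\sum_{n\in\mc{N}_\ell}u_n(1-x_n).
\end{equation*}
The right-hand sides sum over $\ell$ to $3KT$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:gap}}
\label{sec:gap}

The lower bound is Claim~\ref{cl:sample}. For the upper bound, let $\mc{N}_1$
consist of the files with $p_n\geq\delta$ and $\mc{N}_2$ of the others. Let
$x$ be the HPF minimizer in~\eqref{eq:T}.

If $N_1\geq M$, then HPF spends all memory on $\mc{N}_1$, so
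$T=\delta(N_1-M)+\sum_{n\in\mc{N}_2}p_n$. Apply Theorem~\ref{thm:upper} with
$M_1=M$ and $M_2=0$, omitting a group if it is empty. By~\eqref{eq:rbound},
\begin{equation*}
R^\star\leq 3K\delta(N_1-M)+K\sum_{n\in\mc{N}_2}p_n\leq 3KT.
\end{equation*}

If $N_1<M$, then $x_n=1$ on $\mc{N}_1$, while $u_n=p_n$ on $\mc{N}_2$. Let
every user store a fraction $x_n$ of each file $n$, and send each user the
rest of its requested file uncoded. The expected rate is
$K\sum_n p_n(1-x_n)=KT$. \hfill\IEEEQED

\end{document}
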